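\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Coefficients of $L$-functions in short intervals]
{A short proof of the central limit theorem for coefficients of
$L$-functions in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Leung's theorem that sums of coefficients of a
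self-dual $L$-function over short intervals are asymptotically Gaussian.
It needs no Vorono\u{\i} summation formula, no saddle point estimate and no
combinatorial analysis of moments. In degree at least three it works under
weaker hypotheses, which the ternary divisor function satisfies
unconditionally.
\end{abstract}

\maketitle

\section{Introduction}

How is the sum of an arithmetic function over a random interval distributed?
For long intervals the limit law need not be Gaussian. The basic example is the
error term in the divisor problem, whose distribution was studied by
Heath-Brown \cite{HB92} (see \cite{Yu26} for a recent $GL_3$ analogue). For
short intervals, central limit theorems are known in two ranges.

When the intervals are very short, there are the results of Davenport and
Erd\H{o}s \cite{DE52} on character sums and, conditionally, of Montgomery and
Soundararajan \cite{MS04} on primes. When they are only just short, there are
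the results of Hughes and Rudnick \cite{HR04} on lattice points in thin annuli,
and of Lester and Yesha \cite{LY16} on the divisor function and Hecke
eigenvalues. Leung \cite{Leu24} extended the last two works to self-dual
$L$-functions of every degree $m\geq2$, under hypotheses of Lindel\"of,
Ramanujan and Rankin--Selberg type.

In this second range the proofs have two stages. The short sum is first
approximated in mean square by its dual sum, a trigonometric polynomial with
frequencies proportional to $n^{1/m}$. Then the moments of the dual sum are
computed. In \cite{Leu24}, which has the only proof of the general theorem known
to us, the first stage rests on the Vorono\u{\i} formula and the saddle point
estimate of Friedlander and Iwaniec \cite{FI05}. The second sorts the diagonal
terms by set partitions and bounds them by multiple integrals.

In this paper we shorten both stages. For the first, we subtract the dual sum
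\emph{before} estimating anything. By the leading term of Stirling's formula,
the two Mellin transforms nearly cancel, and what is left can be bounded by
taking absolute values and by Plancherel's theorem. For the second, we delete a
set of frequencies that carries a negligible part of the variance. The rest of
the dual sum is then modelled by a sum of independent and uniformly small random
variables, whose moments can all be read off from one product.

\medskip
\noindent\textit{Notation.} We write $e(x)=e^{2\pi ix}$ and $t=\Im s$, and
$\int_{(\xi)}$ is an integral upwards along the line with real part $\xi$.
Implied constants may depend on the $L$-function, on the constants in the
hypotheses, and on an arbitrarily small $\epsilon>0$.

\section{Definitions}

We work in the setting of \cite{Leu24}. Fix a nonzero Dirichlet series
$L(s)=\sum_{n\geq1}\lambda(n)n^{-s}$ with real coefficients, absolutely
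convergent for $\Re s>1$. Suppose that for some degree $m\geq2$, conductor $D>0$
and parameters $\kappa_j\in\mathbb{C}$, the function
\[
\Lambda(s):=D^{s/2}\prod_{j=1}^m\pi^{-\frac{s+\kappa_j}{2}}
\Gamma\Bigl(\frac{s+\kappa_j}{2}\Bigr)\cdot L(s)
\]
is meromorphic on $\mathbb{C}$, has no poles outside $\{0,1\}$, and satisfies
$\Lambda(s)=w\Lambda(1-s)$ with $w=\pm1$. As usual, $\Lambda$ is of finite order
(see \cite[Section 5.1]{IK04}; this is implicit in \cite{Leu24}, where the
Phragm\'en--Lindel\"of principle is applied). Thus $L(s)$ has no poles outside
$\{0,1\}$ and grows at most polynomially in vertical strips, which justifies all
the contour shifts below. Put
\[
\Delta(y):=\sum_{n\leq y}\lambda(n)-\Res_{s=1}L(s)\frac{y^s}{s}.
\]
The theorem involves two conjectures about $L(s)$.

\begin{conjecture}[Generalized Lindel\"of hypothesis, GLH]
We have $L(\frac12+it)\ll(1+|t|)^{\epsilon}$.
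\end{conjecture}

\begin{conjecture}[Weak Ramanujan conjecture, $\mathrm{GRC}^{\flat}$]
We have $\lambda(n)\ll n^{1/6-\eta}$ for some $\eta>0$.
\end{conjecture}

We shall use only the following consequences of them:
\begin{align}
\int_{-U}^{U}|L(\alpha+it)|^2\,dt&\ll U^{1+\epsilon}\quad(U\geq1)
&&\text{for some }\alpha\in\bigl[\tfrac12,\tfrac12+\tfrac1{2m}\bigr),
\label{eq:M}\\
\lambda(n)&\ll n^{\frac12-\frac1{m+1}-\eta}
&&\text{for some }\eta\in\bigl(0,\tfrac14\bigr).\label{eq:R}
\end{align}

\section{Main result}

Apart from its last sentence, the following is \cite[Theorem 3.1]{Leu24}.

\begin{theorem}\label{thm:main}
Assume GLH and $\mathrm{GRC}^{\flat}$, and assume that
\begin{equation}\label{eq:RS}
\sum_{n\leq y}\lambda(n)^2=(c+o(1))\,y(\log2y)^{r-1}\qquad(y\to\infty)
\end{equation}
with $c>0$ and an integer $r\geq1$. Put
$\sigma(\delta)^2:=c\,m^r\delta\log^{r-1}(1/\delta)$. Let $X\to\infty$, and let
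$\delta=\delta(X)>0$ satisfy $\delta\to0$ and $\log(1/\delta)=o(\log X)$. Then,
for $x$ uniformly distributed on $[X,2X]$,
\[
Z(x):=\frac{\Delta((x+\delta)^m)-\Delta(x^m)}{x^{\frac{m-1}{2}}\sigma(\delta)}
\xrightarrow{\ d\ }\mathcal{N}(0,1).
\]
GLH is not needed when $m=2$. For every $m$, one may replace GLH by
\eqref{eq:M} and $\mathrm{GRC}^{\flat}$ by \eqref{eq:R}.
\end{theorem}

Several ideas in the proof come from earlier work. Condition \eqref{eq:M} is the
one in Tong's method for the mean square of $\Delta$ (see \cite{Ton56,CTZ15}).
Lester \cite[Section 2]{Les16} used it, with a Plancherel argument that he
attributes to Selberg, to control the large frequencies for $L=\zeta^m$. His
approximation theorem, adapted in \cite[Section 7]{Leu24}, is the closest
predecessor of our Proposition \ref{prop:L2}; we differ from it in the treatment
of the small frequencies. Replacing a product of gamma factors by a single one
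and smoothing $\Delta$ with a Gaussian are both classical devices (see
\cite{CN63} and \cite{Sou03}, respectively). The grouping of the dual sum into
independent periodic functions appears in \cite{HB92} and underlies
\cite{HR04,LY16,Leu24}.

\begin{example}
Let $L=\zeta^3$, so that $\lambda=\tau_3$. Then \eqref{eq:R} is clear,
\eqref{eq:RS} holds with $r=9$, and \eqref{eq:M} holds for any
$\alpha\in(\frac58,\frac23)$ by classical bounds for the sixth moment of $\zeta$
(see \cite[Chapter VII]{Tit86} or \cite{Les16}). So the central limit theorem
for $\tau_3$, which is conditional in \cite{Leu24}, holds unconditionally. The
variance in this case was found by Lester \cite[Theorem 1.1]{Les16}.
\end{example}

\section{Preliminaries}

We assume \eqref{eq:RS} from now on. Set
\[
\nu_n:=m(n/D)^{1/m},\qquad
\varphi:=\frac\pi2\Bigl(\frac{m-1}{2}-\sum_{j=1}^m\Re\kappa_j\Bigr).
\]
The normalized error term and its dual sum are
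\[
F(x):=\frac{\Delta(x^m)}{x^{\frac{m-1}{2}}},\qquad
P(x):=\frac w\pi\sum_{n\leq X}\frac{\lambda(n)}{\sqrt{n\nu_n}}
\sin(2\pi\nu_nx+\varphi).
\]

Besides textbook facts, we quote only the mean value theorem of Montgomery and
Vaughan \cite{MV74}. It states that if the $\omega_n$ are real and
$|\omega_n-\omega_{n'}|\geq d_n>0$ for all $n'\neq n$, then
$\int_I|\sum_n\gamma_ne^{i\omega_nx}|^2dx\ll\sum_n|\gamma_n|^2(|I|+1/d_n)$ for
every interval $I$ and every absolutely summable sequence $(\gamma_n)$. In
particular,
\begin{equation}\label{eq:MV}
\int_I\Bigl|\sum_n\gamma_ne^{i\omega_nx}\Bigr|^2dx
\ll\sum_n|\gamma_n|^2(|I|+n)
\qquad\text{for $\omega_n=\log n$ and for $\omega_n=2\pi\nu_n$.}
\end{equation}

Throughout, the complex variables $s$ and $z$ are related by
\[
z=\frac{m-1}{2}-ms,\qquad\text{that is,}\qquad
z+\frac12=m\Bigl(\frac12-s\Bigr).
\]
Our first lemma compares the functional equation with the function
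\[
G(s):=\frac w\pi\Bigl(\frac{D}{m^m}\Bigr)^{\frac12-s}(2\pi)^{-z}\,
\Gamma(z)\sin\Bigl(\frac{\pi z}{2}+\varphi\Bigr),
\]
which will arise in the Mellin transform of $P$.

\begin{lemma}\label{lem:stirling}
For $s$ in a fixed vertical strip and $|t|$ large, we have
\[
\frac{L(s)}{ms}=G(s)L(1-s)\bigl(1+O(1/|t|)\bigr),\qquad
G(s)\ll|t|^{\Re z-\frac12}.
\]
\end{lemma}

\begin{proof}
By conjugation we may take $t>0$. Let $\approx$ denote equality up to a factor
$1+O(1/t)$. Stirling's formula gives
\begin{align*}
\pi^{s-\frac12}\frac{\Gamma((1-s+\kappa_j)/2)}{\Gamma((s+\kappa_j)/2)}
&\approx\Bigl(\frac{t}{2\pi}\Bigr)^{\frac12-s}e^{i(t+\pi/4-\pi\kappa_j/2)},\\
\Gamma(z)\sin\Bigl(\frac{\pi z}{2}+\varphi\Bigr)
&\approx\sqrt{\pi/2}\,(mt)^{z-\frac12}e^{i(mt+\varphi-\pi/4)}.
\end{align*}
By the functional equation, $L(s)/L(1-s)$ is $wD^{1/2-s}$ times the product over
$j$ of the first expression. This quotient has modulus $1$ on $\Re s=\frac12$,
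as $\lambda$ is real, so $\sum_j\kappa_j$ is real. Since $s\approx it$, we obtain
\[
\frac{L(s)}{ms\,L(1-s)}\approx
\frac{w}{mt}\Bigl(D\Bigl(\frac{t}{2\pi}\Bigr)^m\Bigr)^{\frac12-s}
e^{i(mt+\varphi-\pi/4)}\approx G(s).\qedhere
\]
\end{proof}

The next lemma, proved by a standard smoothing argument, is all that the case
$m=2$ requires.

\begin{lemma}\label{lem:two}
If $m=2$, then \eqref{eq:M} holds with $\alpha=\frac23$.
\end{lemma}

\begin{proof}
Let $s=\frac23+it$ with $1\leq U\leq|t|\leq2U$, and let $Y=U^{3/2}$. In
\[
\sum_{n\geq1}\frac{\lambda(n)}{n^s}e^{-n/Y}
=\frac1{2\pi i}\int_{(1)}L(s+u)\Gamma(u)Y^u\,du,
\]
move the contour to $\Re u=-\frac23-\epsilon$. There $|Y^u|\leq U^{-1}$, and
$L(s+u)\ll(U+|u|)^{1+2\epsilon}$ by Lemma \ref{lem:stirling}. The pole at $u=0$
contributes $L(s)$, and the poles of $L(s+u)$ contribute $O(1)$ by the decay of
$\Gamma$. So the sum equals $L(s)+O(U^{2\epsilon})$. By \eqref{eq:MV} and
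\eqref{eq:RS}, the integral of its squared modulus over $U\leq|t|\leq2U$ is
\[
\ll\sum_{n\geq1}\frac{\lambda(n)^2}{n^{4/3}}(U+n)e^{-2n/Y}
\ll U+Y^{\frac23+\epsilon}\ll U^{1+2\epsilon}.
\]
Summing over dyadic ranges gives \eqref{eq:M}.
\end{proof}

Finally, we need a quantitative form of Besicovitch's theorem on the linear
independence of radicals. The trace and norm argument is essentially that of
\cite[Lemmas 4.1 and 4.2]{Leu24}.

\begin{lemma}\label{lem:radicals}
Let $q_1,\dots,q_k$ be distinct $m$-th power-free positive integers, and let
$h_1,\dots,h_k$ be nonzero integers with $\sum_i|h_i|q_i^{1/m}\leq B$, where
$k\geq1$. Then $\gamma:=\sum_ih_iq_i^{1/m}$ satisfies $|\gamma|\geq B^{-m^k}$.
\end{lemma}

\begin{proof}
The field $K=\mathbb{Q}(q_1^{1/m},\dots,q_k^{1/m})$ has degree at most $m^k$.
For $i\neq1$, the number $\rho=(q_i/q_1)^{1/m}$ has some degree $d\geq2$. Its
conjugates all have modulus $\rho$ and their product is rational, so $\rho^d$ is
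rational. Hence $\rho$ has minimal polynomial $x^d-\rho^d$ and trace zero. It
follows that
$\operatorname{Tr}_{K/\mathbb{Q}}(\gamma q_1^{-1/m})=[K:\mathbb{Q}]h_1\neq0$.
Thus $\gamma$ is a nonzero algebraic integer, so its norm has modulus at least
$1$, while each of its conjugates has modulus at most $B$.
\end{proof}

\section{Variance}

The increment of the dual sum is
\begin{equation}\label{eq:increment}
\frac{P(x+\delta)-P(x)}{\sigma(\delta)}
=\sum_{n\leq X}a_n\cos(2\pi\nu_nx+\varphi_n),\qquad
a_n:=\frac{2w}{\pi\sigma(\delta)}\cdot
\frac{\lambda(n)\sin(\pi\nu_n\delta)}{\sqrt{n\nu_n}},
\end{equation}
where $\varphi_n:=\varphi+\pi\nu_n\delta$. In this section we study the
coefficients $a_n$, for all $n\geq1$, as $\delta\to0$. Put
\[
N:=\delta^{-m-1},\qquad Q:=\delta^{-\frac{m}{m+1}}.
\]

\begin{lemma}\label{lem:variance}
We have $\frac12\sum_{n\geq1}a_n^2\to1$ and $\sum_{n>N}a_n^2\to0$.
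\end{lemma}

\begin{proof}
Let $Y=D(m\delta)^{-m}$. Let $\mu_\delta$ be the measure with mass
$m\delta\lambda(n)^2/(Y\sigma(\delta)^2)$ at each point
$\nu_n\delta=(n/Y)^{1/m}$. Then
\[
\frac12\sum_{n\geq1}a_n^2=\int_0^\infty g\,d\mu_\delta,\qquad
g(u):=\frac{2\sin^2(\pi u)}{m\pi^2u^{m+1}}.
\]
By \eqref{eq:RS}, we have $\mu_\delta((0,u])\to u^m$ for each $u>0$, and
$\mu_\delta((0,u])\ll u^m(1+u)^{1/2}$ uniformly in $u$ and in small $\delta$.
The first fact shows that $\int_Ig\,d\mu_\delta\to\int_Ig\,d(u^m)$ for every
compact interval $I\subset(0,\infty)$. The second shows that
$\int_{(V,2V]}g\,d\mu_\delta\ll\min(V,V^{-1/2})$, so the tails at $0$ and
$\infty$ are uniformly small. Therefore
\[
\int_0^\infty g\,d\mu_\delta\to
\frac2{\pi^2}\int_0^\infty\frac{\sin^2(\pi u)}{u^2}\,du=1.
\]
The tail bound also gives the second claim, since $N/Y\to\infty$.
\end{proof}

From here on $q$ denotes an $m$-th power-free positive integer, so each $n$ is
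uniquely of the form $qj^m$. We shall keep only the terms of
\eqref{eq:increment} indexed by
\[
\mathcal{A}:=\{qj^m\leq N:\ q>Q,\ j\geq1\}.
\]
This loses almost no variance, and it makes the contribution of each $q$
uniformly small.

\begin{lemma}\label{lem:small}
Assume \eqref{eq:R}. Then $\sum_{n\notin\mathcal{A}}a_n^2\to0$ and
$\sup_{q>Q}\sum_{j\geq1}|a_{qj^m}|\to0$.
\end{lemma}

\begin{proof}
We have $\sigma(\delta)^2\gg\delta$, and $|\sin\pi u|/\sqrt u\ll u^v$ for $u>0$
and $|v|\leq\frac12$. So \eqref{eq:R} gives
$a_n\ll n^{-\frac1{m+1}-\eta}(\delta n^{1/m})^v$. The choices $v=-\frac1{m+1}$
and $v=\frac{m-1}{2(m+1)}$ yield
\[
|a_n|\ll Q^{\frac1m}n^{-\frac1m-\eta},\qquad
a_n^2\ll Q^{\frac1m-1}n^{-\frac1m-2\eta}.
\]
With $n=qj^m$, both bounds are summable in $j$. Hence
\[
\sup_{q>Q}\sum_{j\geq1}|a_{qj^m}|\ll Q^{-\eta},\qquad
\sum_{q\leq Q}\sum_{j\geq1}a_{qj^m}^2
\ll Q^{\frac1m-1}\sum_{q\leq Q}q^{-\frac1m-2\eta}\ll Q^{-2\eta}.
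\]
The terms with $n>N$ are covered by Lemma \ref{lem:variance}.
\end{proof}

\section{Higher moments}

We now treat all moments of the shortened sum at once.

\begin{proposition}\label{prop:clt}
Assume \eqref{eq:R}, and let $X,\delta,x$ be as in Theorem \ref{thm:main}. Then
\[
S(x):=\sum_{n\in\mathcal{A}}a_n\cos(2\pi\nu_nx+\varphi_n)
\xrightarrow{\ d\ }\mathcal{N}(0,1).
\]
\end{proposition}

\begin{proof}
Since $\nu_{qj^m}=j\nu_q$, we have
\[
S(x)=\sum_{Q<q\leq N}S_q(\nu_qx),\qquad
S_q(\theta):=\sum_{j:\,qj^m\leq N}a_{qj^m}\cos(2\pi j\theta+\varphi_{qj^m}).
\]
Let $\mathbb{S}:=\sum_{Q<q\leq N}S_q(\theta_q)$, where the $\theta_q$ are
independent and uniform on $[0,1]$. The summands have mean zero and variance
$V_q=\frac12\sum_{qj^m\leq N}a_{qj^m}^2$. By Lemmas \ref{lem:variance} and
\ref{lem:small}, we have $\sum_qV_q\to1$ and $\max_q\|S_q\|_\infty\to0$. So,
uniformly for bounded complex $u$,
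\[
\mathbb{E}\,e^{u\mathbb{S}}
=\prod_q\Bigl(1+\frac{u^2}{2}V_q+O\bigl(V_q\|S_q\|_\infty\bigr)\Bigr)
\to e^{u^2/2}.
\]
By Cauchy's formula, each moment of $\mathbb{S}$ tends to that of
$\mathcal{N}(0,1)$.

Now fix $k\geq1$ and expand $\mathbb{S}^k$ as a linear combination of
exponentials $e(\sum_qh_q\theta_q)$. The absolute values of the coefficients sum
to at most $(\sum_{n\leq N}|a_n|)^k\ll_kN^k$. In each exponential at most $k$ of
the integers $h_q$ are nonzero, and $\sum_q|h_q|q^{1/m}\leq kN$. The constant
term is $\mathbb{E}\,\mathbb{S}^k$. On substituting $\theta_q=\nu_qx$, every
other exponential becomes $e(\xi x)$ with $|\xi|\gg_kN^{-m^k}$, by Lemma
\ref{lem:radicals}, and its mean over $[X,2X]$ is $O(1/(X|\xi|))$. Therefore
\[
\frac1X\int_X^{2X}S(x)^k\,dx
=\mathbb{E}\,\mathbb{S}^k+O_k\bigl(N^{k+m^k}/X\bigr).
\]
The error tends to zero because $N=X^{o(1)}$. The method of moments
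\cite[Theorem 30.2]{Bil95} completes the proof.
\end{proof}

\begin{remark}
When $m=2$, deleting the small $q$ is more than a convenience:
$\mathrm{GRC}^{\flat}$ with $\eta<\frac16$ allows $\sum_j|a_{j^2}|$ to be as
large as a power of $1/\delta$. These terms are kept in
\cite[Lemma 6.1]{Leu24}. In the last two cases of the final display of that
proof, however, the exponent contains $+\frac12$ where the preceding lines give
$-\frac12$, and for $m=2$ this affects the high moments. The argument above
avoids the issue.
\end{remark}

\section{$L^2$-deviation of the dual sum}

It remains to compare $F$ with $P$. As $\delta=X^{-o(1)}$, any power saving is
enough, so we can afford crude estimates.

\begin{proposition}\label{prop:L2}
Assume \eqref{eq:M}. Then there is $\beta>0$ such that, for $X\geq2$,
\[
\frac1X\int_X^{3X}|F(x)-P(x)|^2\,dx\ll X^{-\beta}.
\]
\end{proposition}

\begin{proof}
Let $b=\frac{m+1}{2}-m\alpha\in(0,\frac12]$, so that the line $\Re z=-b$ is the
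line $\Re s=1-\alpha$. Write $L_X(s)=\sum_{n\leq X}\lambda(n)n^{-s}$, and for
$T\geq X$ define
\[
H(z):=\frac{L(s)}{ms}-G(s)L_X(1-s),\qquad
R_T(x):=\frac1{2\pi i}\int_{(-b)}H(z)e^{z^2/T^2}x^{-z}\,dz.
\]

\smallskip
\noindent\emph{Step 1: Mellin inversion.} We claim that for $x>0$ with
$x^m\notin\mathbb{N}$,
\begin{equation}\label{eq:limit}
\lim_{T\to\infty}R_T(x)=R(x):=F(x)-P(x)+P(0).
\end{equation}
If $\widetilde h(z)=\int_0^\infty h(x)x^{z-1}dx$ converges absolutely on
$\Re z=\xi$, then by Fubini's theorem
\[
\frac1{2\pi i}\int_{(\xi)}\widetilde h(z)e^{z^2/T^2}x^{-z}\,dz
=\frac{T}{2\sqrt\pi}\int_{-\infty}^{\infty}h(xe^u)e^{-T^2u^2/4}\,du,
\]
which tends to $h(x)$ wherever $h$ is continuous. We apply this twice.

First, $\sin(x+\varphi)-\sin\varphi$ has Mellin transform
$\Gamma(z)\sin(\frac{\pi z}{2}+\varphi)$ for $-1<\Re z<0$. So $P(x)-P(0)$ has
Mellin transform
\begin{equation}\label{eq:mellin}
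\frac w\pi\,\Gamma(z)\sin\Bigl(\frac{\pi z}{2}+\varphi\Bigr)
\sum_{n\leq X}\frac{\lambda(n)}{\sqrt{n\nu_n}}(2\pi\nu_n)^{-z}=G(s)L_X(1-s).
\end{equation}
Second, $x^{-(m-1)/2}\sum_{n\leq x^m}\lambda(n)$ has Mellin transform
$L(s)/(ms)$ on $\Re s=2$. Moving this contour to $\Re s=1-\alpha$ subtracts
$x^{-(m-1)/2}\Res_{s=1}L(s)e^{z^2/T^2}x^{ms}/s$, and this residue tends to the
one in the definition of $\Delta(x^m)$. This proves \eqref{eq:limit}.

\smallskip
\noindent\emph{Step 2: Large frequencies.} On $\Re z=-b$, Lemma
\ref{lem:stirling} gives
\[
H(z)\ll|z|^{-b-\frac12}W(t),\qquad
W(t):=1+|L(\alpha-it)|+|L_X(\alpha-it)|.
\]
By \eqref{eq:M}, \eqref{eq:MV} and \eqref{eq:RS}, we have
$\int_{-U}^UW(t)^2dt\ll U^{1+\epsilon}$ for $U\geq X$. On the same line, for
$T'\geq T$,
\[
e^{z^2/T'^2}-e^{z^2/T^2}\ll\min(1,|z|/T)\leq\min(1,|z|/T)^{b+\frac12}.
\]
Plancherel's theorem and a dyadic decomposition therefore give
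\[
\int_0^\infty|R_{T'}(x)-R_T(x)|^2\frac{dx}{x^{2b+1}}
\ll\int_{-\infty}^{\infty}\frac{W(t)^2}{(T+|t|)^{2b+1}}\,dt
\ll T^{-2b+\epsilon}.
\]
Let $T'\to\infty$. By \eqref{eq:limit} and Fatou's lemma,
\begin{equation}\label{eq:large}
\frac1X\int_X^{3X}|R(x)-R_T(x)|^2\,dx\ll(X/T)^{2b}\,T^{\epsilon}.
\end{equation}

\smallskip
\noindent\emph{Step 3: Small frequencies.} Let $X\leq x\leq3X$ and
$X\leq T\leq X^2$. Move the contour defining $R_T(x)$ to $\Re s=-3$, that is, to
the right as far as $\Re z=A:=\frac{7m-1}{2}$. We cross at most two poles. At
$z=0$ the residue of $H$ is $-P(0)$, by \eqref{eq:mellin}, so this pole
contributes $P(0)$. The pole of $L(s)/(ms)$ at $s=0$ contributes
$O(x^{-(m-1)/2+\epsilon})=O(X^{-1/4})$. On the new line $L(1-s)\ll1$, and Lemma
\ref{lem:stirling} gives
\[
H(z)=\Bigl(\frac{L(s)}{ms}-G(s)L(1-s)\Bigr)
+G(s)\sum_{n>X}\frac{\lambda(n)}{n^{1-s}}
\ll|z|^{A-\frac32}+|z|^{A-\frac12}X^{-2}.
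\]
Taking absolute values, we see that the new integral is
$\ll X^{-A}(T^{A-1/2}+T^{A+1/2}X^{-2})$. Since $T\leq X^2$, it follows that
\begin{equation}\label{eq:smallfreq}
R_T(x)-P(0)\ll X^{-1/4}+(T/X)^A\,T^{-1/2}.
\end{equation}

Finally, take $T=X^{1+1/(4A)}$. Then \eqref{eq:large} is $O(X^{-b/(3A)})$ and
\eqref{eq:smallfreq} is $O(X^{-1/4})$. As $F-P=(R-R_T)+(R_T-P(0))$, the
proposition holds with $\beta=b/(3A)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In every case of the theorem, \eqref{eq:M} and \eqref{eq:R} hold. Indeed,
\eqref{eq:M} follows from GLH with $\alpha=\frac12$, or from Lemma \ref{lem:two}
if $m=2$. Also, \eqref{eq:R} follows from $\mathrm{GRC}^{\flat}$, because
$\frac16\leq\frac12-\frac1{m+1}$.

Write $\|h\|^2=X^{-1}\int_X^{2X}|h(x)|^2dx$, and let $X$ be so large that
$\delta<1$ and $N\leq X$. By definition,
\[
\sigma(\delta)Z(x)=\Bigl(1+\frac\delta x\Bigr)^{\frac{m-1}{2}}F(x+\delta)-F(x)
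=F(x+\delta)-F(x)+O\Bigl(\frac{|F(x+\delta)|}{X}\Bigr).
\]
By \eqref{eq:MV} and \eqref{eq:RS}, the mean square of $P$ on $[X,3X]$ is
$\ll\sum_n\lambda(n)^2n^{-1-1/m}\ll1$. By Proposition \ref{prop:L2} the same is
true of $F$, so the error term above has norm $O(1/X)$. Now replace $F$ by $P$,
using Proposition \ref{prop:L2}, and remove the terms $n\notin\mathcal{A}$ from
\eqref{eq:increment}, using \eqref{eq:MV}. This gives
\[
\|Z-S\|\ll\frac{X^{-1}+X^{-\beta/2}}{\sigma(\delta)}
+\Bigl(\sum_{n\notin\mathcal{A}}a_n^2\Bigr)^{1/2}.
\]
The first term tends to zero since $\sigma(\delta)=X^{-o(1)}$, and the second
does by Lemma \ref{lem:small}. So $Z-S\to0$ in probability, and the theorem
follows from Proposition \ref{prop:clt}. \qed

\end{document}
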